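\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem*{theo}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Elliptic curves and torsion: a short proof]{A short proof of the Dujella--Peral theorem for the torsion groups $\Z/8\Z$ and $\Z/2\Z\times\Z/6\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05}

\begin{abstract}
Dujella and Peral proved that each of the torsion groups $\Z/8\Z$ and $\Z/2\Z\times\Z/6\Z$ occurs with rank at least $2$ over $\Q(u)$, and with rank at least $3$ for infinitely many curves over $\Q$, parametrized by an elliptic curve of positive rank. We give a proof that can be checked entirely by hand. For each group, the points come from one $3\times3$ table of factorizations of polynomials of degree at most $4$.
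\end{abstract}

\maketitle

\section{Introduction}

The usual way to combine a prescribed torsion group with positive rank is to take the general curve with that torsion over $\Q(t)$ and adjoin square roots over which it acquires new points. This has been organized in two ways.

a) One solves a quadratic condition, substitutes the solution, and searches the new curve for another condition. This is the method of Dujella and Peral \cite{DP1}, MacLeod \cite{ML}, and Dujella, Kazalicki and Peral \cite{DKP}.

b) One finds all the conditions over $\Q(t)$ and separates the points by the Galois group of the compositum, as in Elkies \cite[\S3]{El} and Dujella and Peral \cite[\S2]{DP2}.

For the groups $\Z/8\Z$ and $\Z/2\Z\times\Z/6\Z$, families of rank at least $1$ go back to Campbell, Kulesz, Lecacheux, Dujella, Rabarison and Woo (references are in \cite{DP1,DKP}). Our subject is the main result of \cite{DP1}. Call two curves over $\Q(u)$ \emph{inequivalent} if no change of $u$ by an element of $\mathrm{PGL}_2(\Q)$ takes one $j$-invariant to the other.

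\begin{theo}
Let $G$ be $\Z/8\Z$ or $\Z/2\Z\times\Z/6\Z$.
\begin{enumerate}
\item There are elliptic curves over $\Q(u)$ with nonconstant $j$-invariant, torsion group $G$ and rank at least $2$. There are at least two inequivalent ones for the first group, and three for the second.
\item There are an elliptic curve $C/\Q$ of positive rank and an elliptic curve $E/\Q(C)$ such that, for all but finitely many $c\in C(\Q)$, the fibre $E_c/\Q$ has torsion group $G$ and rank at least $3$. These fibres have infinitely many different $j$-invariants.
\end{enumerate}
\end{theo}

The proofs in \cite{DP1,DKP} pass through Weierstrass coefficients of degree $16$ and more. They check independence on specializations, and they obtain the rank of $C$ from {\tt mwrank}. The paper \cite{DP2} applies method b) to $\Z/2\Z\times\Z/6\Z$, using a catalogue of $42$ conditions and PARI/GP. It finds more curves of rank $2$ and determines their exact rank, but it does not treat $\Z/8\Z$ or rank $3$.

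We follow method b), and the general principles we use are not new. The genus count for conditions with a common root and the use of characters are in \cite[\S2]{DP2}. The use of ramification at a smooth fibre to get infinite order is also well known, see \cite{BT} and \cite[\S3]{El}. The families themselves are known too (Section~\ref{examples}). What we add is a choice of models and points, in one case on a $2$-isogenous curve, which reduces the construction to two small tables. One lemma then gives both ranks for both groups, and no parametrization has to be substituted into a curve.

We use the following general results.
\begin{itemize}
\item[(R)] At a place of good reduction with residue characteristic $0$, reduction is injective on torsion, and the field generated by a torsion point is unramified \cite[VII.3.1, VII.4.1]{Si1}.
\item[(S)] If $C/\Q$ is a curve and $E/\Q(C)$ has nonconstant $j$-invariant, then $E(\Q(C))\to E_c(\Q)$ is injective for all but finitely many $c\in C(\Q)$ \cite[III.11.4]{Si2}.
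\item[(N)] Rational torsion points of $y^2=x^3+Ax^2+Bx$ with $A,B\in\Z$ have integer coordinates (Nagell--Lutz, \cite[Ch.~II]{ST}).
\item[(M)] If $E(\Q)_{\rm tors}$ contains $\Z/2\Z\times\Z/6\Z$, it equals this group. If it contains $\Z/8\Z$, it is $\Z/8\Z$ or $\Z/2\Z\times\Z/8\Z$ \cite{Ma}.
\item[(F)] A curve of genus at least $2$ over $\Q$ has finitely many rational points \cite{Fa}.
\end{itemize}
The last two serve only to show that the torsion is not larger than $G$, a point left implicit in \cite{DP1}.

Section~\ref{models} sets up the models. Section~\ref{points} contains the tables and the lemma. Sections~\ref{z8} and~\ref{z26} deduce the theorem for the two groups.

\section{Torsion groups}\label{models}

Throughout, $K=\Q(t)$. Recall that on $y^2=x^3+Ax^2+Bx$ the double of $P=(x,y)$ satisfies
\begin{equation}\label{dup}
x(2P)=\Big(\frac{x^2-B}{2y}\Big)^2,
\end{equation}
and that this curve is $2$-isogenous to $Y^2=X(X^2-2AX+A^2-4B)$ \cite[III.4.5]{Si1}.

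\subsection{Curves with torsion group $\Z/8\Z$}
Put $k=(t^2-1)^2$ and
\[
E_8:\quad y^2=x\big((x-k)^2+4x\big).
\]
This is MacLeod's model \cite[\S2]{ML} with the parameter inverted. Here $A=4-2k$, $B=k^2$ and
\begin{equation}\label{disc}
A^2-4B=16(1-k)=16t^2(2-t^2).
\end{equation}
For $x_0=(t-1)^3(t+1)$ we have
\[
(x_0-k)^2=4(t^2-1)x_0,\qquad x_0^2-k^2=-4t(t^2-1)x_0 .
\]
So $T=(x_0,2tx_0)$ lies on $E_8$, and \eqref{dup} gives $x(2T)=k$ and $x(4T)=0$. Thus $T$ has order $8$.

With $X=x+4$, the $2$-isogenous curve becomes
\[
E_8':\quad y^2=x(x+4)(x+4k).
\]
It has the same rank as $E_8$ over every extension of $K$. Both curves have good reduction outside $t=0,\pm1,\pm\sqrt2,\infty$. The poles of highest order of
\[
j(E_8)=\frac{16(k^2-16k+16)^3}{k^4(1-k)}
\]
are $t=\pm1$, of order $8$.

\subsection{Curves with torsion group $\Z/2\Z\times\Z/6\Z$}
Put
\[
E_{26}:\quad y^2=(1+x)(1+t^2x)\big(1+(t+1)^2x\big).
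\]
The right side equals $\big(1+(t^2+t+1)x\big)^2+t^2(t+1)^2x^3$, so $(0,1)$ is a flex and has order $3$. The $2$-torsion is rational, hence $E_{26}(K)$ contains $\Z/2\Z\times\Z/6\Z$.

Scaling $x$ and $y$ by $t^2(t+1)^2$ gives a monic cubic with roots $-t^2$, $-(t+1)^2$, $-t^2(t+1)^2$. Up to sign, their differences are
\[
2t+1,\qquad t^3(t+2),\qquad (t+1)^3(t-1).
\]
So the reduction is good outside $t=0,\pm1,-2,-\frac12,\infty$. The Legendre parameter is $\lambda=t^3(t+2)/(2t+1)$, with $\lambda-1=(t+1)^3(t-1)/(2t+1)$. As a function of $\lambda$, the $j$-invariant has double poles at $0,1,\infty$ and no others. Hence the poles of highest order of $j(E_{26})$ are $t=0,-1,\infty$, of order $6$.

\section{Rank $1$ families}\label{points}

For each group we give four linear polynomials $\ell_0,\dots,\ell_3$ and three points $P_1,P_2,P_3$. Each point has $x(P_i)\in K$ and $y(P_i)^2\in q_iK^{\times2}$, where $q_i$ is a product of two of the four polynomials.

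\subsection{The case of torsion group $\Z/8\Z$}\label{t8}
Let
\[
\ell_0=t-3,\qquad \ell_1=5t+1,\qquad \ell_2=5t-4,\qquad \ell_3=4t-5 .
\]
The points lie on $E_8'$, so $y^2$ is the product of the three middle entries of a row.
\[
\begin{array}{ccccc}
\toprule
 & x & x+4 & x+4k & q_i\\
\midrule
P_1 & (t-1)^2(t+1)\,\ell_0 & (t^2-2t-1)^2 & (t-1)^2(t+1)\,\ell_1 & \ell_0\ell_1\\[2pt]
P_2 & (t+1)\,\ell_2 & t\,\ell_1 & t(t+1)(2t-1)^2 & \ell_1\ell_2\\[2pt]
P_3 & -(t+1)(t-2)^2 & -t^2\,\ell_0 & t^2(t+1)\,\ell_3 & \ell_0\ell_3\\
\bottomrule
\end{array}
\]

\subsection{The case of torsion group $\Z/2\Z\times\Z/6\Z$}\label{t26}
Let
\[
\ell_0=1-2t,\qquad \ell_1=2-t,\qquad \ell_2=9-3t,\qquad \ell_3=9+6t .
\]
For $x=-1/f^2$ the equation of $E_{26}$ reads
\[
(f^3y)^2=(f^2-1)(f^2-t^2)\big(f^2-(t+1)^2\big).
\]
We take three values of $f$.
\[
\begin{array}{cccccc}
\toprule
 & f & f^2-1 & f^2-t^2 & f^2-(t+1)^2 & q_i\\
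\midrule
P_1 & t-1 & -t\,\ell_1 & \ell_0 & -4t & \ell_0\ell_1\\[2pt]
P_2 & t-2 & -(t-1)\,\ell_2/3 & -4(t-1) & 3\ell_0 & \ell_0\ell_2\\[2pt]
P_3 & 1/2 & -3/4 & (2t+1)\,\ell_0/4 & -(2t+1)\,\ell_3/12 & \ell_0\ell_3\\
\bottomrule
\end{array}
\]

\begin{rem}
Each value of $f$ defines a line in the projective $(t,f)$-plane through two crossing points of the six lines $f=\pm1,\pm t,\pm(t+1)$. This is why only two linear factors survive modulo squares. The first table was obtained by carrying the quadratic sections numbered $3$, $17$ and $16$ in \cite[\S3]{DKP} across the isogeny, up to $t\mapsto-t$ and translation by torsion.
\end{rem}

\subsection{Combining the three conditions}
In both cases put
\[
w_i=\sqrt{\ell_i/\ell_0}\quad(i=1,2,3),\qquad L=K(w_1,w_2,w_3).
\]

\begin{lem}
\begin{enumerate}
\item The points $P_1,P_2,P_3$ are defined over $L$ and are linearly independent over $\Z$.
\item For $i\ne j$, the field $K(w_i,w_j)$ is a rational function field $\Q(u)$. The field $L$ is the function field of an elliptic curve $C/\Q$.
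\end{enumerate}
\end{lem}

\begin{proof}
The roots of $\ell_0,\dots,\ell_3$ are $3,-\frac15,\frac45,\frac54$ in the first case and $\frac12,2,3,-\frac32$ in the second. They are distinct, so the $\ell_i/\ell_0$ are independent modulo squares, even in $\overline\Q(t)$. Hence $L/K$ has Galois group $(\Z/2\Z)^3$, and the constant field of $L$ is $\Q$. The extension is ramified exactly at these four roots, with index $2$. All four are places of good reduction.

(1) The field $K(P_i)=K(\sqrt{q_i})\subset L$ is ramified at a place of good reduction, so $P_i$ has infinite order by (R). An automorphism $\sigma$ of $L/K$ sends $P_i$ to $\chi_i(\sigma)P_i$, where $\chi_i(\sigma)=\sigma(\sqrt{q_i})/\sqrt{q_i}=\pm1$. After tensoring with $\Q$, the points are therefore nonzero eigenvectors for three distinct characters. So they are independent.

(2) The Riemann--Hurwitz formula gives $2g-2=-8+3\cdot2$ for $K(w_i,w_j)$ and $2g-2=-16+4\cdot4$ for $L$. So the genera are $0$ and $1$. At $t=-1$ the values of $(\ell_0,\dots,\ell_3)$ are $(-4,-4,-9,-9)$ in the first case and $(3,3,12,3)$ in the second. Their ratios are nonzero squares, so the points above $t=-1$ are rational on all these curves.
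\end{proof}

\section{Ranks $2$ and $3$ for the torsion group $\Z/8\Z$}\label{z8}

\subsection{Two families with rank at least $2$}\label{z8r2}
The points $P_1,P_2$ are defined over $K(w_1,w_2)$, and $P_1,P_3$ over $K(w_1,w_3)$. By the lemma, each of these fields is of the form $\Q(u)$, and over it $E_8'$, hence also $E_8$, has rank at least $2$.

By (R) the torsion group of $E_8(\Q(u))$ embeds in that of a smooth rational fibre. By (M) and \eqref{disc} it is $\Z/8\Z$ unless $2-t^2$ is a square in $\Q(u)$. That is impossible, because $L/K$ is unramified at $t=\pm\sqrt2$.

To tell the families apart, consider the number field generated by the values of $u$ at which $j$ has a pole of highest order. Equivalent curves give the same field. These poles are the points above $t=-1$, which are rational, and those above $t=1$, where $(w_1^2,w_2^2,w_3^2)=(-3,-\frac12,\frac12)$. So the two families give the distinct fields $\Q(\sqrt{-3},\sqrt{-2})$ and $\Q(\sqrt{-3},\sqrt2)$.

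\subsection{Rank $3$ for the torsion group $\Z/8\Z$}\label{z8r3}
From $16\ell_2=11\ell_1+25\ell_0$ and $16\ell_3=7\ell_1+29\ell_0$ we get
\[
16w_2^2=11w_1^2+25,\qquad 16w_3^2=7w_1^2+29 .
\]
So $X=77w_1^2$, $Y=77\cdot16\,w_1w_2w_3$ defines a nonconstant map from $C$ to
\[
W_8:\quad Y^2=X(X+175)(X+319).
\]
Thus $C$ and $W_8$ are isogenous over $\Q$. The point $(81,\,9\cdot16\cdot20)$ lies on $W_8$, and by \eqref{dup} its double has $X=(3079/360)^2\notin\Z$. By (N), $C$ has positive rank.

By the lemma, $E_8$ has rank at least $3$ over $L=\Q(C)$. By (S), for all but finitely many $c\in C(\Q)$ the fibre has rank at least $3$ and a point of order $8$. By (M) and \eqref{disc}, its torsion group is $\Z/8\Z$ unless $c$ lifts to a rational point of the double cover of $C$ given by $\sqrt{2-t^2}$. This cover is ramified, so it has genus at least $2$, and by (F) only finitely many $c$ lift. Finally, $j$ is a nonconstant function on $C$, so it takes each value only finitely often. This proves the theorem for $\Z/8\Z$.

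\begin{rem}
If one only wants infinitely many fibres with torsion exactly $\Z/8\Z$, then (F) is not needed. The infinite group $C(\Q)$ is dense in the identity component of $C(\R)$. The function $w_1$ maps this component onto $\mathbb P^1(\R)$, since it has no real branch point. Where $5<w_1^2<\infty$ we have $t>3$, so $2-t^2$ is negative.
\end{rem}

\section{Ranks $2$ and $3$ for the torsion group $\Z/2\Z\times\Z/6\Z$}\label{z26}

\subsection{Three families with rank at least $2$}
Here $P_i$ is defined over $K(w_i)$. By the lemma, $E_{26}$ has rank at least $2$ over each of the rational function fields
\[
K(w_1,w_2),\qquad K(w_1,w_3),\qquad K(w_2,w_3).
\]
By (R) and (M), its torsion group over each is $\Z/2\Z\times\Z/6\Z$.

At $t=-1,0,\infty$ the values of $(w_1^2,w_2^2,w_3^2)$ are $(1,4,1)$, $(2,9,9)$ and $(\frac12,\frac32,-3)$. So the number fields attached to the three families as in Subsection~\ref{z8r2} are
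\[
\Q(\sqrt2,\sqrt3),\qquad \Q(\sqrt2,\sqrt{-3}),\qquad \Q(\sqrt6,\sqrt{-3}).
\]
They are distinct, so the families are pairwise inequivalent.

\subsection{Rank $3$ for the torsion group $\Z/2\Z\times\Z/6\Z$}
From $\ell_2=5\ell_1-\ell_0$ and $\ell_3=8\ell_1-7\ell_0$ we get
\[
w_2^2=5w_1^2-1,\qquad w_3^2=8w_1^2-7 .
\]
So $X=40w_1^2$, $Y=40w_1w_2w_3$ defines a nonconstant map from $C$ to
\[
W_{26}:\quad Y^2=X(X-8)(X-35).
\]
The point $(40,80)$ lies on $W_{26}$, and its double has $X=(33/4)^2\notin\Z$. As in Subsection~\ref{z8r3}, $C$ has positive rank.

By the lemma, (S) and (M), all but finitely many fibres of $E_{26}$ over $C(\Q)$ have rank at least $3$ and torsion group $\Z/2\Z\times\Z/6\Z$. Again $j$ takes each value only finitely often. This completes the proof of the theorem.\qed

\section{Examples}\label{examples}

Nothing in this section is needed for the proof. We make the families explicit and match them with the literature.

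\subsection{The case of torsion group $\Z/8\Z$}
The two curves over $\Q(u)$ are $E_8$ with
\[
t=\frac{3w_1^2+1}{w_1^2-5},\qquad w_1=\frac{10u}{11-u^2}\quad\text{or}\quad w_1=\frac{u^2-29}{u^2-12u+29}.
\]
The parameters $v,w$ of \cite{DP1} are given by $t=1/(1-2v)$ and $w=1/w_1$. So these two families, and the curve $C$, are those of \cite[\S4]{DP1}.

The point $(77,2772)$ of $W_8$ has infinite order, since its double has $X=81$. By the usual $2$-descent homomorphism, the square classes of $X$, $X+175$ and $X+319$ are the same at all its odd multiples, so these multiples lift to $C(\Q)$. For all but finitely many of them, $t=(3X+77)/(X-385)$ gives a curve with torsion $\Z/8\Z$ and rank at least $3$.

\subsection{The case of torsion group $\Z/2\Z\times\Z/6\Z$}
The three curves over $\Q(u)$ are $E_{26}$ with
\[
t=\frac{w_1^2-2}{2w_1^2-1}=\frac{w_2^2-9}{2w_2^2-3},
\]
where, respectively,
\[
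w_1=\frac{u^2-2u+5}{2(u^2-5)},\qquad w_1=\frac{u^2+7}{u^2-2u-7},\qquad w_2=\frac{10u^2-10u+16}{5u^2-8}.
\]
Now the parameters of \cite{DP1} are given by $t=(v+1)/(2-2v)$ and $w=2w_1$. The first two families, and the curve $C$, are those of \cite[\S5]{DP1}. The third is equivalent to the curve of \cite[\S8.2]{DKP}. It takes the place of the third family of \cite{DP1}, which needed a separate construction from Hadano's model.

For all but finitely many odd multiples $(X,Y)$ of $(40,80)$ on $W_{26}$, the value $t=(X-80)/(2X-40)$ gives a curve with torsion $\Z/2\Z\times\Z/6\Z$ and rank at least $3$.

\begin{thebibliography}{DKP}

\bibitem[BT]{BT} F. Bogomolov and Yu. Tschinkel, \emph{Density of rational points on Enriques surfaces}, Math. Res. Lett. \textbf{5} (1998), 623--628.

\bibitem[DKP]{DKP} A. Dujella, M. Kazalicki and J. C. Peral, \emph{Elliptic curves with torsion groups $\Z/8\Z$ and $\Z/2\Z\times\Z/6\Z$}, arXiv:2105.06215.

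\bibitem[DP1]{DP1} A. Dujella and J. C. Peral, \emph{Elliptic curves with torsion group $\Z/8\Z$ or $\Z/2\Z\times\Z/6\Z$}, Contemp. Math. \textbf{649} (2015), 47--62. Section numbers refer to arXiv:1306.0027.

\bibitem[DP2]{DP2} A. Dujella and J. C. Peral, \emph{Joint quadratic base changes of elliptic surfaces with torsion $\Z/4\Z$ and $\Z/2\Z\times\Z/6\Z$}, arXiv:2611.20161.

\bibitem[El]{El} N. D. Elkies, \emph{An elliptic K3 surface $X/\Q(t)$ with Mordell--Weil rank $17$, I: Formulas for $X$ and base changes of rank $18$ and $19$}, arXiv:2608.25406.

\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[ML]{ML} A. J. MacLeod, \emph{A simple method for high-rank families of elliptic curves with specified torsion}, arXiv:1410.1662.

\bibitem[Ma]{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

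\bibitem[Si1]{Si1} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem[Si2]{Si2} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

\bibitem[ST]{ST} J. H. Silverman and J. Tate, \emph{Rational Points on Elliptic Curves}, Springer, 1992.

\end{thebibliography}

\end{document}
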